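\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\thref}[1]{Theorem \ref{#1}}
\newcommand{\leref}[1]{Lemma \ref{#1}}
\newcommand{\prref}[1]{Proposition \ref{#1}}
\newcommand{\seref}[1]{Section \ref{#1}}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\alt}{\tilde{\alpha}}
\newcommand{\bet}{\tilde{\beta}}
\newcommand{\Ph}{\hat{P}}
\newcommand{\cAz}{{\mathcal A}_{z}}
\newcommand{\cAn}{{\mathcal A}_{n}}
\newcommand{\cDz}{{\mathcal D}_z}
\newcommand{\cDn}{{\mathcal D}_n}
\newcommand{\cL}{{\mathcal L}}
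\newcommand{\cK}{{\mathcal K}}
\newcommand{\fLz}{{\mathfrak L}^{z}}
\newcommand{\fLn}{{\mathfrak L}^{n}}
\newcommand{\E}[1]{E_{q,\,#1}}
\newcommand{\fpt}[7]{{}_4\phi_3\left[\begin{matrix} #1,\, #2,\, #3,\, #4 \\
#5,\, #6,\, #7 \end{matrix}\,; q,q\right]}

\begin{document}

\title[A short proof of bispectrality]
{A short proof of the bispectrality of the multivariable Askey-Wilson
polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Iliev proved that the multivariable Askey-Wilson polynomials of Gasper and
Rahman are joint eigenfunctions of $d$ commuting $q$-difference operators in
the variables and of $d$ commuting difference operators in the degrees. We
give a short algebraic proof of this theorem. Up to a scalar term, each
$q$-difference operator is a product of two operators with half-step shifts,
and the action of these on the polynomials is a telescoping sum. Both facts
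come from one two-term identity for rational functions. The only result we
quote is the symmetry of the one-variable Askey-Wilson polynomials in their
four parameters.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{se1}

The Askey-Wilson polynomials $p_n$ of \cite{AW} satisfy two eigenvalue
equations,
\begin{equation*}
L^zp_n=\mu(n)\,p_n,\qquad L^np_n=x\,p_n,\qquad x=\tfrac12(z+z^{-1}).
\end{equation*}
Here $L^z$ is a second-order $q$-difference operator in $z$, and $L^n$ is a
second-order difference operator in the degree $n$. In the terminology of
Duistermaat and Gr\"unbaum \cite{DG}, the polynomials are {\em bispectral}.

In several variables, the Askey-Wilson polynomials have a symmetric extension
due to Koornwinder \cite{K}, and an extension by nested products due to Gasper
and Rahman \cite{GR2}. We are concerned with the second family,
$\{P_d(n;z;\al):n\in\N_0^d\}$. Building on his work with Geronimo on the case
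$q=1$ \cite{GI}, Iliev \cite[Theorem 5.5]{I} showed that it is bispectral. He
wrote down $q$-difference operators $\fLz_1,\dots,\fLz_d$ in $z$ and difference
operators $\fLn_1,\dots,\fLn_d$ in $n$ which have the normalized polynomials as
joint eigenfunctions. The two sets generate commutative algebras $\cAz$ and
$\cAn$, and each set is algebraically independent.

The proof in \cite{I} rests on orthogonality. The operator $\cL_d=\fLz_d$ is
shown to be triangular, it is converted by induction into a combination of
shifts, and its self-adjointness is established by moving contours. A duality
between $z$ and $n$ then gives the equations in $n$. A second proof is due to
Groenevelt \cite{Gr}, who identified the polynomials with overlap coefficients
of two bases in tensor product representations of
$U_q(\mathfrak{su}(1,1))$; see \cite{GL} for a recent hyperbolic version of
this method. For the $q$-Racah polynomials in two variables, Cramp\'e, Frappat,
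Gaboriaud and Ragoucy \cite{CFGR} gave a proof based on three-term contiguity
relations, following the treatment of $q=1$ in \cite{CFGRVZ}.

In this paper we prove Iliev's theorem, for all $d$ and with his original
definition of the operators, starting from the identity
\begin{equation}\label{eq:basic}
\sum_{\ep=\pm1}\frac{(1-az^{\ep})(1-cz^{\ep})}{1-z^{2\ep}}=1-ac,
\end{equation}
that is, $(1-az)(1-cz)-(z-a)(z-c)=(1-ac)(1-z^2)$. We treat two of the parameters
as additional variables $z_0$ and $z_{d+1}$, and introduce operators $\cK_+$
and $\cK_-$ whose terms multiply {\em all} of $z_0,\dots,z_{d+1}$ by
$q^{\pm1/2}$. Applying \eqref{eq:basic} to one variable at a time shows that
$\cK_+\cK_-$ differs from $\cL_d$ by a scalar, and that $\cK_\pm$ multiplies
$P_d$ by a factor independent of $z_1,\dots,z_d$. This gives the $q$-difference
equations without an inner product, a triangularity argument or representation
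theory. The same factorization accounts for the boundary conditions in the
recurrence relations.

Several ingredients are known. For $d=1$, the half-step operators, their action
on the polynomials and the resulting eigenvalue equation are due to Kalnins and
Miller \cite{KM}; for the factorization of the Askey-Wilson operator see also
\cite{GZ,GTVZ}. Half-step relations in one variable appear in \cite{Gr,GL},
where they are iterated to give full-step relations before the passage to
several variables. The idea of applying contiguity relations to the factors of
a nested product is present in \cite{CFGR,CFGRVZ}. The passage from $z$ to $n$
by duality and continuation is that of \cite{GI,I}. We shorten it by writing
the polynomials in a visibly self-dual form, as is done for $d=2$ in
\cite{CFGR}. What appears to be new is the pair $\cK_\pm$ for $d>1$, together
with Propositions \ref{pr:fact} and \ref{pr:half}.

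\seref{se2} introduces the polynomials and proves the one-variable relation
that we need. The factorization of $\cL_d$ is in \seref{se3}, and the
$q$-difference equations are in \seref{se4}. \seref{se5} contains the duality
and the main result, \thref{th:main}.

\section{Multivariable Askey-Wilson polynomials}\label{se2}

\subsection{Notations and a one-dimensional relation}
We fix $q\in(0,1)$ and write $(a;q)_r=\prod_{i=0}^{r-1}(1-aq^i)$ and
$(a_1,\dots,a_k;q)_r=\prod_{i}(a_i;q)_r$. We display $z$, rather than
$x=\frac12(z+z^{-1})$, as the argument of the Askey-Wilson polynomials:
\begin{equation}\label{eq:AW}
\begin{split}
&p_n(z;a,b,c,e)=\frac{(ab,ac,ae;q)_n}{a^n}\,
\fpt{q^{-n}}{abceq^{n-1}}{az}{a/z}{ab}{ac}{ae}\\
&\quad=a^{-n}\sum_{r=0}^n\frac{(q^{-n},abceq^{n-1};q)_r\,q^r}{(q;q)_r}\,
(abq^r,acq^r,aeq^r;q)_{n-r}\,(az,a/z;q)_r.
\end{split}
\end{equation}
This is a polynomial in $x$ of degree at most $n$, and the term $r=n$ shows
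that the coefficient of $x^n$ is $2^n(abceq^{n-1};q)_n$. We use without proof
the classical fact that {\em $p_n(z;a,b,c,e)$ is invariant under all
permutations of $a,b,c,e$}. It is a form of Sears' transformation; see
\cite{AW} or \cite[\S7.5]{GR1}.

The following relation is due to Kalnins and Miller \cite{KM}.

\begin{Lemma}\label{le:KM}
For $n\in\N_0$ we have
\begin{multline*}
\sum_{\ep=\pm1}\frac{(1-az^{\ep})(1-cz^{\ep})}{1-z^{2\ep}}\,
p_n(q^{\ep/2}z;q^{1/2}a,q^{-1/2}b,q^{1/2}c,q^{-1/2}e)\\
=q^{-n/2}(1-acq^n)\,p_n(z;a,b,c,e).
\end{multline*}
\end{Lemma}

\begin{proof}
The relation holds for each term of the sum \eqref{eq:AW}. The substitution on
the left preserves $ab$, $ae$ and $abce$, and it turns
$a^{-n}(acq^r;q)_{n-r}(az,a/z;q)_r$ into
$$q^{-n/2}a^{-n}(acq^{r+1};q)_{n-r}\,(aqz^{\ep},az^{-\ep};q)_r.$$
Since
$(1-az^{\ep})(aqz^{\ep},az^{-\ep};q)_r=(1-aq^rz^{\ep})(az,a/z;q)_r$,
the sum over $\ep$ is \eqref{eq:basic} with $aq^r$ in place of $a$, and it
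contributes $1-acq^r$. Finally,
$(1-acq^r)(acq^{r+1};q)_{n-r}=(1-acq^n)(acq^r;q)_{n-r}$.
\end{proof}

\subsection{The polynomials of Gasper and Rahman}
Let $z=(z_1,\dots,z_d)$ and $x_k=\frac12(z_k+z_k^{-1})$. For
$\al=(\al_0,\dots,\al_{d+2})\in(\C^*)^{d+3}$ we put
$$z_0=\al_0,\qquad z_{d+1}=\al_{d+2},\qquad
\be_k=\al_k/\al_0\quad(0\leq k\leq d+1).$$
We call $\al$ {\em generic} if $q,\al_0,\dots,\al_{d+2}$ are multiplicatively
independent. Such $\al$ are dense. For $n,m\in\Z^d$ we write
$N_k=n_1+\cdots+n_k$ and $M_k=m_1+\cdots+m_k$, with $N_0=M_0=0$.

For $n\in\N_0^d$ the polynomials of \cite{GR2}, in the parametrization of
\cite[(2.9)]{I}, are $P_d(n;z;\al)=\pi_1\pi_2\cdots\pi_d$, where
\begin{equation}\label{eq:P}
\pi_k=p_{n_k}\left(z_k;\,\be_kq^{N_{k-1}}z_0,\,\frac{\be_kq^{N_{k-1}}}{z_0},\,
\frac{\be_{k+1}z_{k+1}}{\be_k},\,\frac{\be_{k+1}}{\be_kz_{k+1}}\right).
\end{equation}

\begin{Lemma}\label{le:basis}
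For generic $\al$, the $P_d(n;z;\al)$ form a basis of $\C[x_1,\dots,x_d]$. For
arbitrary $\al$, we have $P_d(n;z;\al)\not\equiv0$ when all $n_k$ are large.
\end{Lemma}

\begin{proof}
By \eqref{eq:AW}, $\pi_k$ is a polynomial in $x_k$ and $x_{k+1}$ of degree at
most $n_k$ in $x_k$. The coefficient of $x_k^{n_k}$ is the constant
$2^{n_k}(\be_{k+1}^2q^{N_{k-1}+N_k-1};q)_{n_k}$, which is nonzero in both
cases. Hence the lexicographically leading monomial of $P_d$ is
$x_1^{n_1}\cdots x_d^{n_d}$.
\end{proof}

\section{$q$-Difference operators and their factorization}\label{se3}

\subsection{Basic definitions}
Let $\E{z_k}$ be the shift $z_k\mapsto qz_k$, and let
$\E{z}^{\nu}=\prod_k\E{z_k}^{\nu_k}$. We write $\cDz$ for the algebra of finite
sums $\sum_{\nu\in\Z^d}l_\nu(z)\E{z}^{\nu}$ with rational coefficients.

Let $0\neq\nu\in\{-1,0,1\}^d$ have support $\{i_1<\cdots<i_s\}$. With
$u_i=z_i^{\nu_i}$, put
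\begin{equation}\label{eq:A}
\begin{split}
A_\nu={}&(1-\al_{i_1}u_{i_1})\left(1-\frac{\al_{i_1}u_{i_1}}{\al_0^2}\right)
\frac{\prod_{k=1}^{s-1}(\al_{i_{k+1}}u_{i_k}u_{i_{k+1}}/\al_{i_k};q)_2}
{\prod_{k=1}^{s}(u_{i_k}^2;q)_2}\\
&\times\left(1-\frac{\al_{d+1}\al_{d+2}u_{i_s}}{\al_{i_s}}\right)
\left(1-\frac{\al_{d+1}u_{i_s}}{\al_{i_s}\al_{d+2}}\right).
\end{split}
\end{equation}
Iliev's operators \cite[(3.5), (3.6), (4.11a)]{I} are
\begin{align}
\cL_d(z;\al)&=\sum_{0\neq\nu\in\{-1,0,1\}^d}A_\nu
\prod_{i:\,\nu_i\neq0}(\E{z_i}^{\nu_i}-1),\label{eq:L}\\
\fLz_j&=\cL_j(z_1,\dots,z_j;\al_0,\dots,\al_{j+1},z_{j+1}),
\qquad j=1,\dots,d.\label{eq:Lz}
\end{align}
Their coefficients are Laurent polynomials in $\al$.

\subsection{The half-step operators $\cK_\pm$}
We take $z_0,\dots,z_{d+1}$ and $\be_1,\dots,\be_{d+1}$ as independent
coordinates in place of $(z,\al)$. Thus $z_0$ and $z_{d+1}$ can be shifted as
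well, and {\em all shifts keep the $\be_k$ fixed}. The meaning of
$\E{z_1},\dots,\E{z_d}$ is unchanged.

For $u=(u_0,\dots,u_{d+1})$ and a possibly empty set
$S=\{i_1<\cdots<i_s\}\subset\{1,\dots,d\}$, put $i_0=0$, $i_{s+1}=d+1$ and
\begin{equation*}
W_S(u)=\frac{\prod_{k=0}^{s}
\left(1-\be_{i_{k+1}}u_{i_k}u_{i_{k+1}}/\be_{i_k}\right)}
{\prod_{i\in S}(1-u_i^2)},\qquad W=W_{\{1,\dots,d\}}.
\end{equation*}
For $i\in S$, the variable $u_i$ occurs in two factors of the numerator and in
one factor of the denominator. Applying \eqref{eq:basic} to these three factors
gives the deletion rule
\begin{equation}\label{eq:del}
W_S(u)+W_S(u)\big|_{u_i\to1/u_i}=W_{S\setminus\{i\}}(u).
\end{equation}
We define
\begin{equation*}
\cK_{\pm}=\sum_{\ep}W(z_0^{\ep_0},\dots,z_{d+1}^{\ep_{d+1}})\,\E{z}^{\ep/2}.
\end{equation*}
Here $\ep_1,\dots,\ep_d$ run over $\{-1,1\}$, the two end signs are
$\ep_0=\ep_{d+1}=1$ for $\cK_+$ and $\ep_0=\ep_{d+1}=-1$ for $\cK_-$, and
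$\E{z}^{\ep/2}$ replaces $z_k$ by $q^{\ep_k/2}z_k$ for $0\leq k\leq d+1$.
We also set
\begin{equation}\label{eq:lambda}
\lambda_N=q^{-N}\left(1-\be_{d+1}q^{N}z_0z_{d+1}\right)
\left(1-\frac{\be_{d+1}q^{N-1}}{z_0z_{d+1}}\right).
\end{equation}

\begin{Proposition}\label{pr:fact}
We have $\cL_d=\cK_+\cK_--\lambda_0$.
\end{Proposition}

\begin{proof}
Denote the signs in $\cK_+$ by $\ep$ and those in $\cK_-$ by $\eta$. The shifts
of $z_0$ and $z_{d+1}$ cancel in the product, so
\begin{equation}\label{eq:KK}
\cK_+\cK_-=\sum_{\ep,\eta}W(u)W(v)\prod_{i=1}^d\E{z_i}^{\nu_i},
\end{equation}
where $u_i=z_i^{\ep_i}$, $v_i=(q^{\ep_i/2}z_i)^{\eta_i}$ and
$\nu_i=(\ep_i+\eta_i)/2$. Substitute
$$\prod_{i=1}^d\E{z_i}^{\nu_i}
=\sum_{S\subset\{1,\dots,d\}}\;\prod_{i\in S}(\E{z_i}^{\nu_i}-1)$$
and fix $S$. Changing the sign $\eta_i$ inverts $v_i$. Hence, by
\eqref{eq:del}, summation over the $\eta_i$ with $i\notin S$ replaces $W(v)$ by
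$W_S(v)$. The latter does not involve the $\ep_i$ with $i\notin S$, and
summation over these replaces $W(u)$ by $W_S(u)$. For $i\in S$, the factor
$\E{z_i}^{\nu_i}-1$ vanishes unless $\ep_i=\eta_i=\nu_i$. Therefore
$$\cK_+\cK_-=\sum_{S}\;\sum_{\nu\in\{-1,1\}^S}W_S(u)W_S(v)
\prod_{i\in S}(\E{z_i}^{\nu_i}-1),$$
where now
$$(u_i,v_i)=\begin{cases}
(z_i^{\nu_i},\,q^{1/2}z_i^{\nu_i})&\text{for }i\in S,\\
(z_i,\,q^{-1/2}z_i^{-1})&\text{for }i=0,\,d+1.\end{cases}$$
For $S=\emptyset$ the product $W_S(u)W_S(v)$ is $\lambda_0$. For
$S\neq\emptyset$ it is $A_\nu$, factor by factor. Indeed, the numerator factors
with $k=0$ give $(1-\be_{i_1}z_0u_{i_1})(1-\be_{i_1}u_{i_1}/z_0)$, which are
the first two factors in \eqref{eq:A}. Those with $k=s$ give the last two in
the same way. The remaining factors pair up into the symbols $(\,\cdot\,;q)_2$,
because $v_i=q^{1/2}u_i$ on $S$.
\end{proof}

\section{The commutative algebra $\cAz$}\label{se4}

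\subsection{The action of $\cK_\pm$}
\leref{le:KM} extends to $d$ variables because the factor $1-acq^n$ which it
produces from $\pi_k$ is the factor $1-az^{\ep}$ which it requires for
$\pi_{k+1}$.

\begin{Proposition}\label{pr:half}
For $n\in\N_0^d$ we have
\begin{equation}\label{eq:half}
\cK_{\pm}P_d(n;z;\al)=q^{-N_d/2}
\left(1-\be_{d+1}q^{N_d}(z_0z_{d+1})^{\pm1}\right)P_d(n;z;\al).
\end{equation}
\end{Proposition}

\begin{proof}
Put $u_k=z_k^{\ep_k}$ and
$$f_k=1-\be_kq^{N_{k-1}}u_0u_k,\qquad
g_k=\frac{1-\be_{k+1}u_ku_{k+1}/\be_k}{1-u_k^2}\,\E{z}^{\ep/2}(\pi_k).$$
Then $\cK_\pm P_d=\sum_{\ep}f_1g_1g_2\cdots g_d$, and $g_k$ depends only on the
signs $\ep_0$, $\ep_k$, $\ep_{k+1}$. By the symmetry of $p_n$, we may replace
$z_0$ and $z_{k+1}$ in \eqref{eq:P} by $u_0$ and $u_{k+1}$. The shift
$\E{z}^{\ep/2}$ multiplies both of these by $q^{1/2}$. Hence \leref{le:KM},
with $a=\be_kq^{N_{k-1}}u_0$ and $c=\be_{k+1}u_{k+1}/\be_k$, reads
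$$\sum_{\ep_k=\pm1}f_kg_k=q^{-n_k/2}\,\pi_k\,f_{k+1}.$$
Summing over $\ep_1,\ep_2,\dots,\ep_d$ in this order, we obtain
$q^{-N_d/2}\pi_1\cdots\pi_d\,f_{d+1}$.
\end{proof}

\subsection{Spectral equations and commutativity}
For $j=1,\dots,d$ let
\begin{equation}\label{eq:mu}
\mu_j=\mu_j(n;\al)=-(1-q^{-N_j})(1-\be_{j+1}^2q^{N_j-1}).
\end{equation}

\begin{Proposition}\label{pr:Az}
For every $\al\in(\C^*)^{d+3}$, $n\in\N_0^d$ and $j=1,\dots,d$ we have
\begin{equation}\label{eq:specz}
\fLz_jP_d(n;z;\al)=\mu_jP_d(n;z;\al).
\end{equation}
The operators $\fLz_1,\dots,\fLz_d$ commute and are algebraically independent.
\end{Proposition}

\begin{proof}
Every shift in $\cK_+$ multiplies $z_0z_{d+1}$ by $q$. Applying \eqref{eq:half}
twice therefore gives $\cK_+\cK_-P_d=\lambda_{N_d}P_d$. From \eqref{eq:lambda},
$$\lambda_{N_d}-\lambda_0=q^{-N_d}-1+\be_{d+1}^2q^{-1}(q^{N_d}-1)=\mu_d,$$
so \prref{pr:fact} yields \eqref{eq:specz} for $j=d$. For $j<d$ we apply this
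result in dimension $j$. The product $\pi_1\cdots\pi_j$ is $P_j$ with the
parameters shown in \eqref{eq:Lz}, and $\pi_{j+1}\cdots\pi_d$ is free of
$z_1,\dots,z_j$.

Let $\al$ be generic. By \eqref{eq:specz} and \leref{le:basis}, a commutator
$[\fLz_i,\fLz_j]=\sum_\nu l_\nu(z)\E{z}^\nu$ annihilates $\C[x_1,\dots,x_d]$.
If no $z_k^2$ lies in $q^{\Z}$, the finitely many shifts in this sum take $x$
to distinct points. Choosing a polynomial which is $1$ at one of these points
and $0$ at the others, we find $l_\nu=0$. Since $l_\nu$ is a Laurent polynomial
in $\al$, it vanishes for every $\al$.

Finally, let $\al$ be arbitrary and suppose that $F(\fLz_1,\dots,\fLz_d)=0$ for
a polynomial $F$. By \eqref{eq:specz} and \leref{le:basis},
$F(\mu_1,\dots,\mu_d)=0$ when all $n_k$ are large. This expression is a Laurent
polynomial in $q^{n_1},\dots,q^{n_d}$, so it vanishes identically. As $\mu_j$
is a nonconstant function of $q^{N_j}$ alone, $F=0$.
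\end{proof}

\section{Bispectrality}\label{se5}

\subsection{A self-dual formula}
Put $\ga=\al_{d+1}\al_{d+2}$ and $h(r)=(\ga,\ga/\al_0^2;q)_r$. Following
\cite[(5.4), (5.1)]{I}, we normalize the polynomials by
\begin{equation}\label{eq:Ph}
\Ph_d(n;z;\al)=\frac{1}{h(N_d)}\prod_{k=1}^d
\frac{(\ga/\al_k)^{n_k}\,\pi_k}{(\al_{k+1}^2/\al_k^2;q)_{n_k}}
\end{equation}
and define dual parameters $\alt$ by
\begin{equation}\label{eq:dual}
\alt_0=\al_0,\qquad \alt_{d+1}\alt_{d+2}=\ga,\qquad
\alt_k\,\al_{d+2-k}=q^{1/2}\al_0\ga\quad(1\leq k\leq d+1).
\end{equation}
The map $\al\mapsto\alt$ is an involution which preserves $\ga$, $h$ and
genericity. We write $\bet_k=\alt_k/\alt_0$. For $1\leq k\leq d$ and
$l=d+1-k$, equations \eqref{eq:dual} give
\begin{equation}\label{eq:dual2}
\alt_{l+1}/\alt_l=\al_{k+1}/\al_k,\qquad \bet_{l+1}^2=q\ga^2/\al_k^2.
\end{equation}
For $m\in\Z^d$, let $\zeta(m;\al)$ be the point with coordinates
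\begin{equation}\label{eq:grid}
z_k=\ga q^{M_{d+1-k}}/\al_k,\qquad k=1,\dots,d.
\end{equation}
For $k=d+1$ this formula agrees with the convention $z_{d+1}=\al_{d+2}$.

\begin{Proposition}\label{pr:dual}
For generic $\al$ and $n,m\in\N_0^d$ we have
$$\Ph_d(n;\zeta(m;\al);\al)=\Ph_d(m;\zeta(n;\alt);\alt).$$
\end{Proposition}

\begin{proof}
Let $z=\zeta(m;\al)$ and $l=d+1-k$. The third parameter of $\pi_k$ is
$c=\ga q^{M_{l-1}}/\al_k$. Move it to the first place and apply \eqref{eq:AW}.
Using \eqref{eq:dual2} to rewrite $cz_k$, we find that the $k$-th factor of the
product in \eqref{eq:Ph} equals
$$q^{-n_kM_{l-1}}\,\frac{h(N_k+M_{l-1})}{h(N_{k-1}+M_{l-1})}\,\Phi_k,$$
where
$$\Phi_k=\fpt{q^{-n_k}}{\be_{k+1}^2q^{N_{k-1}+N_k-1}}{q^{-m_l}}
{\bet_{l+1}^2q^{M_{l-1}+M_l-1}}
{\ga q^{N_{k-1}+M_{l-1}}}{\ga\al_0^{-2}q^{N_{k-1}+M_{l-1}}}
{\al_{k+1}^2/\al_k^2}.$$
Consequently
$$\Ph_d(n;\zeta(m;\al);\al)=q^{-\sum_{i+j\leq d}n_im_j}\,
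\frac{\prod_{k=1}^{d-1}h(N_k+M_{d-k})}{\prod_{k=0}^{d-1}h(N_k+M_{d-1-k})}\,
\prod_{k=1}^d\Phi_k.$$
The exchange $(n,\al)\leftrightarrow(m,\alt)$ fixes the power of $q$ and the
two products of values of $h$. By \eqref{eq:dual2}, it takes $\Phi_k$ to
$\Phi_{d+1-k}$.
\end{proof}

\subsection{The commutative algebra $\cAn$}
Let $\cDn$ be the algebra of difference operators in $n$ with coefficients
rational in $q^{n_1},\dots,q^{n_d}$, and let $E_n^{\sigma}f(n)=f(n+\sigma)$.
For $\nu\in\Z^d$ define $\nu^*\in\Z^d$ by $\nu^*_{d+1-k}=\nu_k-\nu_{k+1}$,
where $\nu_{d+1}=0$. By \eqref{eq:grid}, the shift $\E{z}^{\nu}$ moves the
point $\zeta(m;\al)$ to $\zeta(m+\nu^*;\al)$. Write
$\fLz_j=\sum_\nu C_{j,\nu}(z;\al)\E{z}^{\nu}$ and put
\begin{equation}\label{eq:Ln}
\fLn_j=\sum_{\nu}C_{j,\nu}(\zeta(n;\alt);\alt)\,E_n^{\nu^*}.
\end{equation}
The $k$-th coordinate of $\zeta(n;\alt)$ is
$\al_{d+2-k}\al_0^{-1}q^{N_{d+1-k}-1/2}$, so these are the operators of
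\cite[(5.11), (5.12)]{I}. The next lemma, applied to $\alt$, shows that they
act on functions defined only on $\N_0^d$.

\begin{Lemma}\label{le:bdry}
Let $\al$ be generic and $m\in\N_0^d$. Then $C_{j,\nu}(z;\al)$ is regular at
$z=\zeta(m;\al)$, and it vanishes there if $m+\nu^*\notin\N_0^d$.
\end{Lemma}

\begin{proof}
We use \prref{pr:fact} and \eqref{eq:KK} in dimension $j$. The denominators of
$W(u)W(v)$ do not vanish at $\zeta(m;\al)$, because $z_i^2\notin q^{\Z}$ for
$1\leq i\leq j$. Suppose that $r+\nu_k-\nu_{k+1}<0$, where $r=m_{d+1-k}$, and
consider a term of \eqref{eq:KK} which contributes to $C_{j,\nu}$. Then
$k\leq j$. The integers
$$r,\qquad r'=r+\tfrac12(\ep_k-\ep_{k+1}),\qquad
r''=r'+\tfrac12(\eta_k-\eta_{k+1})$$
go from $r\geq0$ to $r''<0$ in steps of size at most $1$, so one of the two
steps goes from $0$ to $-1$. Note that $\be_{k+1}z_{k+1}/(\be_kz_k)=q^{-r}$. If
it is the first step, then $(\ep_k,\ep_{k+1})=(-1,1)$ and $W(u)$ has the factor
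$1-q^{-r}=0$. If it is the second, then $(\eta_k,\eta_{k+1})=(-1,1)$ and $W(v)$
has the factor $1-q^{-r'}=0$.
\end{proof}

We can now prove Iliev's theorem. For $j=1,\dots,d$ let
\begin{equation*}
\kappa_j=-\left(1-\frac{\ga}{\al_{d+1-j}z_{d+1-j}}\right)
\left(1-\frac{\ga z_{d+1-j}}{\al_{d+1-j}}\right).
\end{equation*}

\begin{Theorem}\label{th:main}
The algebras $\cAz=\C[\fLz_1,\dots,\fLz_d]\subset\cDz$ and
$\cAn=\C[\fLn_1,\dots,\fLn_d]\subset\cDn$ are commutative, and in each of them
the $d$ generators are algebraically independent. For $n\in\N_0^d$ and
$j=1,\dots,d$ we have
\begin{subequations}\label{eq:main}
\begin{align}
\fLz_j\Ph_d(n;z;\al)&=\mu_j\Ph_d(n;z;\al),\label{eq:maina}\\
\fLn_j\Ph_d(n;z;\al)&=\kappa_j\Ph_d(n;z;\al).\label{eq:mainb}
\end{align}
\end{subequations}
In \eqref{eq:mainb}, every shift which leads out of $\N_0^d$ has coefficient
zero.
\end{Theorem}

\begin{Remark}[Parameters]
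The assertions about the algebras hold for all $\al\in(\C^*)^{d+3}$. The
normalization \eqref{eq:Ph} and the coefficients in \eqref{eq:Ln} have poles in
$\al$. For each fixed $n$, the remaining assertions are identities of rational
functions of $\al$, and so they hold wherever their terms are defined.
\end{Remark}

\begin{proof}[Proof of \thref{th:main}]
The assertions about $\cAz$ and equation \eqref{eq:maina} are contained in
\prref{pr:Az}. The substitution $z=\zeta(n;\alt)$ is an invertible monomial
change of variables from $z_1,\dots,z_d$ to $q^{n_1},\dots,q^{n_d}$. It induces
an isomorphism $\cDz\to\cDn$ which sends $\E{z}^{\nu}$ to $E_n^{\nu^*}$, and
hence sends $\fLz_j$ with parameters $\alt$ to $\fLn_j$. This gives the
assertions about $\cAn$.

For the rest we may assume that $\al$ is generic. The last assertion is
\leref{le:bdry} for $\alt$. Let $m\in\N_0^d$, and evaluate equation
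\eqref{eq:maina} for $\Ph_d(m;\,\cdot\,;\alt)$ at the point $\zeta(n;\alt)$.
Only terms with $n+\nu^*\in\N_0^d$ contribute, and \prref{pr:dual} applies to
each of them. We obtain
$$\sum_{\nu}C_{j,\nu}(\zeta(n;\alt);\alt)\,\Ph_d(n+\nu^*;z;\al)
=\mu_j(m;\alt)\,\Ph_d(n;z;\al)\quad\text{at }z=\zeta(m;\al).$$
With $k=d+1-j$, equations \eqref{eq:dual2} and \eqref{eq:grid} give
$q^{-M_j}=\ga/(\al_kz_k)$ and $\bet_{j+1}^2q^{M_j-1}=\ga z_k/\al_k$. By
\eqref{eq:mu}, this means that $\mu_j(m;\alt)=\kappa_j$. Thus \eqref{eq:mainb}
holds at $z=\zeta(m;\al)$ for every $m\in\N_0^d$. The difference of its two
sides is a Laurent polynomial in $z$, which the invertible substitution
\eqref{eq:grid} turns into a Laurent polynomial in $q^{m_1},\dots,q^{m_d}$. The
latter vanishes on a product of $d$ infinite sets, so it is zero.
\end{proof}

\end{document}
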